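\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cl}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf $q$-Analogues of all rational Ramanujan-type\\[5pt]
supercongruences for $1/\pi$ over the Habiro ring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}} Only a few Ramanujan-type supercongruences are known to have $q$-analogues. We construct a $q$-analogue modulo $[n]\Phi_n(q)^2$ for every rational hypergeometric Ramanujan series for $1/\pi$, including Ramanujan's series with $1103+26390k$ and the Chudnovsky series. The summand is a $q$-hypergeometric term times a polynomial in $q^k$, independent of $n$, with coefficients in a Habiro ring. We also find a $p$-adic obstruction to taking the coefficients in $\Q(q)$, which shows that the completion cannot be removed from the theorem.

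\section{Introduction}
Ramanujan's series for $1/\pi$ have the form
\begin{align}
\sum_{k=0}^\infty (a+bk)t_k,\qquad
t_k=\frac{(\frac12)_k(\frac1s)_k(1-\frac1s)_k}{k!^3}z^k,\qquad s\in\{2,3,4,6\}. \label{eq:series}
\end{align}
The best known examples, due to Ramanujan \cite{Ram} and the Chudnovskys \cite{CC}, are
\begin{align}
\sum_{k=0}^\infty(1103+26390k)\frac{(\frac12)_k(\frac14)_k(\frac34)_k}{k!^3\,99^{4k}}&=\frac{9801}{2\sqrt2\,\pi},\label{eq:1103}\\[5pt]
\sum_{k=0}^\infty(13591409+545140134k)\frac{(\frac12)_k(\frac16)_k(\frac56)_k}{k!^3(-53360)^{3k}}&=\frac{426880\sqrt{10005}}{\pi}.\label{eq:chud}
\end{align}
Van Hamme \cite{Hamme} and Zudilin \cite{Zudilin} observed that such series are accompanied by supercongruences
\begin{align}
\sum_{k=0}^{p-1}(a+bk)t_k\equiv a\chi(p)p\pmod{p^3},\label{eq:classical}
\end{align}
where $\chi$ is a quadratic or trivial character. General results modulo $p^2$ appear in \cite{CDLNS,Beukers}. For two divergent cases found by Guillera and Zudilin \cite{GuZu}, Guo \cite{Guo} obtained $q$-analogues. One of them states that, for odd $n$,
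\begin{align}
\sum_{k=0}^{n-1}[3k+1]\frac{(q;q^2)_k^3q^{-\binom{k+1}2}}{(q;q)_k^2(q^2;q^2)_k}\equiv[n]q^{\frac{1-n}2}\pmod{[n]\Phi_n(q)^2}.\label{eq:guo}
\end{align}
As usual, $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$, $[n]=(1-q^n)/(1-q)$, and $\Phi_n(q)$ is the $n$-th cyclotomic polynomial.

Further cases were settled by Guo and Zudilin \cite{GZ}, by Guillera and Zudilin \cite{Guillera}, and recently by Li and Wang \cite{LW}. Each of them rests on a particular $q$-WZ pair or basic hypergeometric identity. Au \cite{Au} has made the search for such pairs systematic, but points out that his method does not reach \eqref{eq:1103}. Guo \cite{Guo} had already suggested that many congruences may have no $q$-analogue at all.

We show that the answer depends on the ring of coefficients. Over a cyclotomic completion of $\Z[1/N][q]$, a $q$-analogue always exists. Over $\Q(q)$ there is an arithmetic obstruction.

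Call \eqref{eq:series} a {\it rational Ramanujan series} if $a,b$ are coprime integers, $z\in\Q\setminus\{0,1\}$ is a singular value, and the sum is an algebraic multiple of $1/\pi$. Divergent sums are defined by analytic continuation. ``Singular'' means that the associated elliptic curve (see Section 4) has complex multiplication, by an order of discriminant $D$, say. See \cite{CG} for tables. Let $\chi$ be the Kronecker character of $\Q(\sqrt{D(1-z)})$.

By a {\it $q$-model} of $t_k$ we mean a product
\begin{align*}
T_k(q)=\delta^kq^{\alpha\binom k2+\beta k}\prod_i(q^{d_i};q^{m_i})_k^{e_i}\qquad(\delta=\pm1,\ 1\leqslant d_i\leqslant m_i),
\end{align*}
with integer parameters, such that $T_k(q)\to t_k$ as $q\to1$ for every $k$. Models always exist, because $(q^m;q^m)_k/(q;q)_k\to m^k$, and $\alpha,\beta$ may be chosen freely. Put
\begin{align*}
\kappa=\alpha+\frac12\sum_ie_im_i,\qquad \tau=\sum_ie_im_i^2,\qquad S_M=\sum_{k=0}^{M-1}(a+bk)t_k.
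\end{align*}
Let $N$ be the product of the primes dividing $6D\prod_im_i$ or the numerator of $1-z$. Our coefficient ring is the {\it Habiro ring} \cite{Habiro} away from $N$,
\begin{align*}
\cH_N=\varprojlim_f\ \Z[1/N][q]/(f),
\end{align*}
where $f$ runs over all finite products of polynomials $\Phi_n(q)$ with $\gcd(n,N)=1$. Modulo any such $f$, an element of $\cH_N$ is an ordinary polynomial. The ring $\cH_N$ contains $q^{-1}$, every $T_k(q)$, and a square root $q^{1/2}$ congruent to $q^{(n+1)/2}$ modulo each $q^n-1$ with $\gcd(n,N)=1$.

\begin{thm}\label{thm:main}
Let \eqref{eq:series} be a rational Ramanujan series, and let $T_k(q)$ be a $q$-model with $\alpha+\sum_ie_im_i\neq0$. There is a polynomial $P(x)\in(q-1)^{-1}\cH_N[x]$ with the following properties. Each $P(q^k)$ lies in $\cH_N$ and equals $a+bk$ at $q=1$. For all $n>1$ coprime to $N$ and all $M\geqslant1$, modulo $[n]\Phi_n(q)^2$,
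\begin{align}
\sum_{k=0}^{Mn-1}P(q^k)T_k(q)\equiv\chi(n)[n]q^{\frac{1-n}2}\left(S_M+\frac{\kappa bM^3t_M}{2(z-1)}\,n(q^n-1)\right).\label{eq:main}
\end{align}
If $|z|<1$, then at every root of unity of order $n$ coprime to $N$ we also have, coefficient by coefficient in the Taylor expansion,
\begin{align}
\sum_{k=0}^\infty P(q^k)T_k(q)=\chi(n)\frac{q^{1/2}\log(q^n)}{q-1}\sum_{k=0}^\infty(a+bk)t_k.\label{eq:infinite}
\end{align}
\end{thm}

Taking $n=p$ and $M=q=1$ in \eqref{eq:main} gives \eqref{eq:classical} for $p\nmid N$. When $\kappa=0$, the congruence has exactly the shape of \eqref{eq:guo}.

\begin{cor}\label{cor:examples}
For the series \eqref{eq:1103} and \eqref{eq:chud} there are polynomials $P$ and $P^*$ as in Theorem \ref{thm:main} such that, modulo $[n]\Phi_n(q)^2$,
\begin{align*}
\sum_{k=0}^{n-1}P(q^k)\frac{q^{392k^2}(q;q)_{4k}}{(q^{396};q^{396})_k^4}&\equiv1103\left(\frac{-2}n\right)[n]q^{\frac{1-n}2},\\[5pt]
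\sum_{k=0}^{n-1}P^*(q^k)\frac{(-1)^kq^{480231\binom k2}(q;q^2)_{3k}}{(q^{320160};q^{320160})_k^3}&\equiv13591409\left(\frac{-10005}n\right)[n]q^{\frac{1-n}2},
\end{align*}
for all $n>1$ coprime to $870870$ and to $10005\cdot545140134$, respectively.
\end{cor}

The larger coefficient ring does not make these congruences a matter of free choice. For prime powers $n$, three coefficients suffice, and the congruences determine them.

\begin{thm}\label{thm:unique}
For every rational Ramanujan series and every $q$-model, there is a unique triple $A,B,C\in\Z[1/N][[q-1]]$ such that \eqref{eq:main}, with $A+B[k]+C[k]^2$ in place of $P(q^k)$, holds in $\Z_p[[q-1]]$ for all $M$ and all $n=p^r>1$ with $p\nmid N$. At $q=1$ the triple equals $a,b,0$.
\end{thm}

Our last theorem concerns $q$-analogues in the usual sense.

\begin{thm}\label{thm:nogo}
Fix a rational Ramanujan series, a $q$-model, and a prime $p\geqslant7$ with $v_p(z-1)=2$ and $v_p(b)\leqslant1$. Let $P(q,x)=Q_1(q,x)/(Q_2(q,x)Q_3(q))$, where the $Q_i$ are integer polynomials and $p\nmid Q_2(1,1)$. Suppose that $P(q,q^k)\to a+bk$ as $q\to1$, and that
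\begin{align}
\sum_{k=0}^{n-1}P(q,q^k)T_k(q)\equiv0\pmod{\Phi_n(q)}\label{eq:weak}
\end{align}
for all $n>1$ coprime to some fixed positive integer. Then
\begin{align}
9\kappa^2\equiv2\tau(z-1)\pmod{p^3}.\label{eq:obstruction}
\end{align}
\end{thm}

\begin{cor}\label{cor:nogo}
Neither polynomial in Corollary \ref{cor:examples} can be taken in $\Q(q)[x]$, even if the modulus is lowered to $\Phi_n(q)$. For the second one this remains true for every choice of $\alpha$ and $\beta$. For an arbitrary $q$-model, a polynomial over $\Q(q)$ can exist only if $91\mid2\kappa$ in the case \eqref{eq:1103}, and only if $185801\mid2\kappa$ in the case \eqref{eq:chud}.
\end{cor}

Condition \eqref{eq:obstruction} can be tested on the two $q$-supercongruences in \cite{Guillera}. There $(z,\kappa,\tau)$ is $(-\frac{27}{512},7,-156)$ or $(-\frac1{48},0,-224)$, and in both cases \eqref{eq:obstruction} holds with $p=7$.

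Several ingredients have earlier sources. Cutting a series into blocks at a root of unity is the starting point of the $q$-microscope \cite{GZ}. The operator $\cU$ below is Dwork's \cite{Dwork}; see also \cite{Kedlaya}. The description of $a+bk$ by complex multiplication is that of \cite{CC,CDLNS}. The growth argument in Section 5 is modelled on the theory of Wach modules \cite{Berger}. Gluing expansions at roots of unity follows \cite{Habiro,GSWZ}, and related $q$-hypergeometric classes are studied in \cite{GW}.

Sections 2 and 3 analyse the blocks, first formally and then $p$-adically. Section 4 supplies the input from complex multiplication. Theorems \ref{thm:main} and \ref{thm:unique} are proved in Section 5, and Theorem \ref{thm:nogo} and its corollary in Section 6. Section 7 lists open problems.

\section{Blocks at roots of unity}
Let $\rho$ run over the multiset $\{\frac12,\frac1s,1-\frac1s\}$. Put $\varpi(k)=\prod_\rho(k+\rho)$, $\omega=a+bk$, and
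\begin{align*}
\nabla g(k)=z\varpi(k)g(k+1)-k^3g(k).
\end{align*}
Then
\begin{align}
\sum_{k=0}^{M-1}t_k\nabla g(k)=M^3g(M)t_M.\label{eq:telescope}
\end{align}
Since $\nabla k^j=(z-1)k^{j+3}+\cdots$, the space $H=\Q[k]/\nabla\Q[k]$ has the basis $1,k,k^2$. We write $\cl f$ for the class of $f$, and take all determinants in this basis.

We have $T_{k+1}/T_k=R(q^k)$, where $R(x)=\delta q^\beta x^\alpha\prod_i(1-q^{d_i}x^{m_i})^{e_i}$. The condition $T_k(1)=t_k$ says that
\begin{align*}
\sum_ie_i=0,\qquad\delta\prod_im_i^{e_i}=z,\qquad\prod_i\Big(k+\frac{d_i}{m_i}\Big)^{e_i}=\frac{\varpi(k)}{(k+1)^3}.
\end{align*}
Hence, with $\Psi_m(x)=1+x+\cdots+x^{m-1}$,
\begin{align}
R(x)=R_0(x)\frac{\prod_\rho(1-q^\rho x)}{(1-qx)^3},\qquad R_0(x)=\delta q^\beta x^\alpha\prod_i\Psi_{m_i}(q^{d_i/m_i}x)^{e_i}.\label{eq:R}
\end{align}
Near a root of unity $\xi$ of order $n$ coprime to $N$, we define $q^c=\xi^c(q/\xi)^c$ for $c\in\Z[1/N]$, reading the exponent of $\xi$ modulo $n$. In this section $\xi$ lies in a field $K$ of characteristic $0$, and $q=\xi e^h$.

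\begin{lem}\label{lem:formal}
For $0\leqslant j<n$ we have $T_{nk+j}(q)=t_kE(k)W_j(k)$, where $W_j\in K[[h,hk]]$ and, for some $c\in K$,
\begin{align*}
E(k)=\frac{T_{nk}(q)}{t_k}=1+\Big(\frac{\kappa n^2}2k^2+ck\Big)h+O(h^2)\in K[k][[h]].
\end{align*}
\end{lem}
\pf Put $W_j=\prod_{i<j}R(q^{i+nk})$ for $0\leqslant j\leqslant n$. If $j<n$, no denominator coming from \eqref{eq:R} vanishes at $h=0$, so $W_j\in K[[h,hk]]$.

Now consider $W_n$, and let $(d,m)$ be one of the pairs $(d_i,m_i)$. Exactly one factor of $\prod_{l<n}(1-q^{d+m(l+nk)})$ vanishes at $h=0$. For it, $d+ml=mn\,(d/m)'$, where the dash denotes division by $n$ in $\Z[1/N]/\Z$, with representatives in $(0,1]$. The product is therefore $-mn^2h\,(k+(d/m)')$ times a series in $h,hk$ with constant term $1$. The dash fixes $1$ and permutes the $\rho$, and $n$ is odd. Consequently
\begin{align*}
\frac{E(k+1)}{E(k)}=\frac{t_k}{t_{k+1}}W_n=\Xi(h,hk)
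\end{align*}
for a power series $\Xi$ with constant term $1$. Letting $h\to0$ with $y=hk$ fixed gives
\begin{align*}
z\,\Xi(0,y)=\prod_{i<n}R(\xi^ie^{ny})\big|_{q=\xi}=R(e^{n^2y})\big|_{q=1}=z\big(1+\kappa n^2y+O(y^2)\big).
\end{align*}
The lemma follows from $\log E(k)=\sum_{i<k}\log\Xi(h,hi)$.
\qed

Let $P(x)$ be a polynomial over $K[[h]]$, or any function of $(q,x)$ with Taylor expansions at the points $(\xi,\xi^j)$. Its $k$-th block is
\begin{align}
\sum_{j<n}P(q^{nk+j})T_{nk+j}=t_kE\,Y,\qquad Y=\sum_{j<n}P(q^{nk+j})W_j\in K[[h,hk]].\label{eq:block}
\end{align}
Define $\cC_\xi(P)=\cl{EY}\in H\otimes K[[h]]$, and let $\cL_\xi$ be the $K[[h]]$-module with basis
\begin{align*}
\cl E,\qquad h\cl{kE},\qquad h^2\cl{k^2E}.
\end{align*}
Since $E\equiv1\pmod h$, this module contains $h^2H\otimes K[[h]]$. It therefore contains $h\cl\omega$ and every $\cC_\xi(P)$. The determinant of three elements of $\cL_\xi$ has order at least $3$ in $h$, with equality exactly when they form a basis.

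Our aim is to solve the equations
\begin{align}
\cC_\xi(P)=\chi(n)\log(q^n)\cl\omega\label{eq:goal}
\end{align}
for all $\xi$ simultaneously. Here $\log(q^n)=nh$.

\begin{lem}\label{lem:congruence}
If \eqref{eq:goal} holds, then $Y=\chi(n)nh\,\omega+O(h^2)$, and
\begin{align*}
\sum_{k=0}^{Mn-1}P(q^k)T_k=\chi(n)nh\left(S_M+\frac{\kappa bM^3t_M}{2(z-1)}n^2h\right)+O(h^3).
\end{align*}
\end{lem}
\pf Write $EY=\chi(n)nh\,\omega+\nabla g$, with $g=\sum g_jh^j$ and $Y=\sum Y_jh^j$. We have $\deg Y_j\leqslant j$, while $\nabla$ raises degrees by $3$. Hence $Y_0=g_0=g_1=0$ and $Y_1=\chi(n)n\omega$. The coefficient of $h^2$ shows that $g_2$ is a constant, with $(z-1)g_2=\chi(n)n^3\kappa b/2$. Now apply \eqref{eq:telescope}.
\qed

\begin{lem}\label{lem:degree}
Suppose that $\alpha+\sum e_im_i\ne0$. There is a number $d_0$ such that every element of $\Z[q^{\pm1}][x]$ differs from one of degree less than $d_0$ by an element killed by all the $\cC_\xi$.
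\end{lem}
\pf Write $R=R_1/R_2$ with $R_1,R_2\in\Z[q^{\pm1}][x]$, without cancelling factors. The two degrees differ, and both leading coefficients are units. Thus the polynomials $x^j(q^jR_1(x)-R_2(x/q))$, $j\geqslant0$, have unit leading coefficients and take all large degrees.

At $x=q^k$, such a polynomial times $T_k$ equals $u_{k+1}-u_k$, where $u_k=q^{jk}R_2(q^{k-1})T_k$. Since $(1-x)^3$ divides $R_2(x/q)$, we have $u_{nk}=k^3g(k)t_k$ with $g\in K[k][[h]]$. So $EY=\nabla g$.
\qed

\section{$p$-Adic interpolation of the blocks}
Fix a prime $p\nmid N$ and a root of unity $\zeta\in\mathbb C_p$ of order $n_0$ coprime to $pN$. Let $v$ be the valuation with $v(p)=1$, and put
\begin{align*}
\Lambda=\Z_p[\zeta][[q-\zeta]],\qquad\theta=1-\frac1{p-1}\geqslant\frac34.
\end{align*}
The open disc $\D=\{v(q-\zeta)>0\}$ is the union of the discs $\D_r=\{v(q-\zeta)\geqslant p^{-r}\}$, $r\geqslant0$. By an analytic function we always mean one whose Taylor coefficients at $\zeta$ lie in $\Q_p(\zeta)$. Let $v_r$ be the Gauss valuation on $\D_r$, and write $n=n_0p^r$.

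The function $\log q:=\log(q/\zeta)$ has simple zeros at the roots of unity in $\D$, and no other zeros. The roots of order $n$ lie in $\D_r$. The binomial theorem gives
\begin{align}
v_r(q^n-1)=v_r(\log q^n)=1,\qquad v_r(\Phi_n)\geqslant1-\frac1p\geqslant\theta.\label{eq:vr}
\end{align}
Let $\mathcal A$ be the ring of series $\sum_lc_l(q)k^l$ with $c_l$ analytic on $\D_r$ and $v_r(c_l)\geqslant\theta l$. Those with $c_0=1$ form a group $\mathcal G$. A series in $k$ is {\it restricted} if its coefficients tend to $0$; it is then determined by its values at $k=0,1,2,\ldots$.

\begin{lem}\label{lem:analytic}
For $0\leqslant j<n$, the sequence $W_j=T_{nk+j}/T_{nk}$ is interpolated by an element of $\mathcal A$. The sequence $E=T_{nk}/t_k$ is interpolated by a restricted series, and all coefficients of $E-1$ satisfy $v_r\geqslant\theta$.
\end{lem}
\pf Since $v(i!)\leqslant(i-1)/(p-1)$, the binomial series shows that $(q^{nk}-1)/(q^n-1)$ is $k$ times a unit of $\mathcal A$. For nonzero $c\in\Z[1/N]$ it follows that
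\begin{align}
\frac{1-q^{c+nk}}{1-q^c}\in
\begin{cases}\mathcal G&\text{if $n\nmid c$,}\\[2pt] (1+nk/c)\,\mathcal G&\text{if $n\mid c$.}\end{cases}\label{eq:factor}
\end{align}
In the first case we use $(1-q^n)/(1-q^c)\in\Phi_n\Lambda$ and \eqref{eq:vr}. In the second we shift $k$ by $c/n\in\Z_p$. Also $R_0(q^iX)$ is a unit of $\Lambda[[X-1]]$, so $R_0(q^{i+nk})/R_0(q^i)\in\mathcal G$.

Up to a unit of $\Lambda$, the factor $1-q^c$ is the product of the $\Phi_d$ with $d=n_0p^l$ dividing $c$. Counting these factors gives $(q^\rho;q)_j/(q;q)_j\in\Lambda$, and so $T_j\in\Lambda$. For $j<n$, \eqref{eq:R} and \eqref{eq:factor} show that
\begin{align*}
W_j\in T_j\prod_\rho{}^{\!*}\,(1+k/\rho')\cdot\mathcal G,
\end{align*}
where the product is over those $\rho$ for which $n\mid\rho+i$ with some $0\leqslant i<j$. Each of them contributes a factor $\Phi_n$ to $T_j$, and each $\rho'$ is a $p$-adic unit. Hence $W_j\in\mathcal A$.

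In the same way, $E(k+1)/E(k)\in(T_n/t_1)\mathcal G$. By Lemma \ref{lem:formal}, $T_n/t_1$ equals $1$ at the zeros of $\Phi_n$, so it lies in $1+\Phi_n\Lambda$. Thus $\log(E(k+1)/E(k))=\sum_lc_lk^l$ with $v_r(c_0)\geqslant\theta$ and $v_r(c_l)\geqslant\theta l-\lfloor\log_pl\rfloor$ for $l\geqslant1$.

Expanding in falling factorials shows that the coefficients of the polynomial $\sum_{i<k}i^l$ have valuation at least $-\lfloor\log_p(l+1)\rfloor$. The two floor terms vanish for $l\leqslant3$, and their sum is at most $l/2$ for $l\geqslant4$. So $\log E$ is a restricted series whose coefficients satisfy $v_r\geqslant\theta>1/(p-1)$, and we may exponentiate.
\qed

Because $z-1$ is a $p$-adic unit, reduction modulo $\nabla$ preserves integrality and extends to restricted series. Let $P\in\Lambda[x]$; if $\zeta=1$ we also allow $P\in\Lambda[[x-1]]$. In \eqref{eq:block} we then have $Y\in\mathcal A$. So $\cC^{(r)}(P)=\cl{EY}$ is an analytic function on $\D_r$ with values in $H\otimes\mathbb C_p$. Its expansion at a root of unity $\xi$ of order $n$ is $\cC_\xi(P)$.

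Taking $\zeta=q=1$ and $r=1$ in Lemma \ref{lem:analytic} shows that $G_j(k)=t_{pk+j}/t_k$ is a restricted series over $\Z_p$ for $0\leqslant j<p$. Define
\begin{align*}
\cU f(k)=\sum_{j=0}^{p-1}f(pk+j)G_j(k).
\end{align*}
By \eqref{eq:telescope}, $\cU\nabla g=\nabla\big(p^3g(pk)G_0(k)\big)$, so $\cU$ acts on $H\otimes\Q_p$. Joining $p$ consecutive blocks gives
\begin{align}
\cC^{(r+1)}(P)=\cU\,\cC^{(r)}(P)\qquad\text{on $\D_r$}.\label{eq:join}
\end{align}

\section{The input from complex multiplication}
\begin{lem}\label{lem:CM}
Let $p\nmid N$. Then $v(\det\cU)=3$ and $\cU\cl\omega=\chi(p)p\cl\omega$. If $p$ is inert in $\Q(\sqrt D)$, then $\cl1$, $\cl\omega$ and $\nu=\cU\cl1$ form a basis, and $\cU\nu$ is a multiple of $\cl1$.
\end{lem}
\pf We identify $\cU$ with $p^2$ times the inverse of a crystalline Frobenius.

\smallskip\noindent{\it The elliptic curves.} Let $F(\lambda)={}_2F_1(\frac1s,1-\frac1s;1;\lambda)$, and define $\mu,g_2,g_3$ by
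\begin{align*}
\begin{array}{c|c|c|c}
s&\mu&g_2&g_3\\\hline
2&64&1+14\lambda+\lambda^2&(1+\lambda)(1-34\lambda+\lambda^2)\\
3&108&1+8\lambda&1-20\lambda-8\lambda^2\\
4&256&1+3\lambda&1-9\lambda\\
6&1728&1&1-2\lambda
\end{array}
\end{align*}
Let $Q=4\lambda/\mu+O(\lambda^2)$ be such that $F\log Q$ is a second solution of the equation of $F$. The Eisenstein series of weights $4$ and $6$ in the variable $Q$ are $F^4g_2$ and $F^6g_3$; see \cite{BBG} and \cite[Chapter 4]{Cooper}. Thus, near $\lambda=0$, the curve
\begin{align*}
\mathcal E_\lambda:\ y^2=4x^3-\frac{g_2}{12}x+\frac{g_3}{216}
\end{align*}
is the Tate curve with parameter $Q$, and $w=dx/y$ equals $Fw_{\rm can}$. The family is smooth where $6\lambda(1-\lambda)$ is invertible. Put $Z=4\lambda(1-\lambda)$ and $\vartheta=Z\,d/dZ$. The Wronskian formula reads $F^2\vartheta\log Q=1/(1-2\lambda)$.

Let $\mathsf A_k(\varepsilon)=\prod_\rho(\rho+\varepsilon)_k/(1+\varepsilon)_k$. Working modulo $\varepsilon^3$, set
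\begin{align*}
\mathcal Y_f(Z,\varepsilon)=(Z/\mu)^\varepsilon\sum_{k\geqslant0}f(k+\varepsilon)\mathsf A_k(\varepsilon)Z^k.
\end{align*}
This vanishes for $f=\nabla_Zg$, where $\nabla_Z$ is $\nabla$ with $Z$ in place of $z$. By Clausen's formula, $\mathcal Y_{k^i}=\vartheta^i(F^2Q^\varepsilon)$. The curve associated with \eqref{eq:series} is $\mathcal E_{\lambda_0}$, where $\lambda_0$ is the value of $\lambda$ reached at $Z=z$.

\smallskip\noindent{\it A formal identity.} Put $Z^\sigma=z^{1-p}Z^p$ and $\cU_Zf=\sum_{j<p}f(pk+j)G_j(k)(Z/z)^j$. The recurrences relating $G_{j+1}(k)$ to $G_j(k)$, and $G_0(k+1)$ to $G_{p-1}(k)$, hold identically in $k$. By induction, for integers $k\geqslant0$,
\begin{align*}
G_j(k+\varepsilon)=G_0(\varepsilon)\frac{\mathsf A_{pk+j}(p\varepsilon)z^{pk+j}}{\mathsf A_k(\varepsilon)z^k}.
\end{align*}
Now $(\mu/z)^kt_k$ is a factorial ratio $\prod_u(uk)!^{c_u}$ with $\sum uc_u=0$. Therefore $G_0(k)=(z/\mu)^{(p-1)k}\prod_u\Gamma_p(puk)^{c_u}$. Since $\log\Gamma_p$ is an odd power series on $p\Z_p$ \cite[Chapter 7]{Robert}, we get $G_0(\varepsilon)\equiv(z/\mu)^{(p-1)\varepsilon}\pmod{\varepsilon^3}$. It follows that
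\begin{align}
\mathcal Y_{\cU_Zf}(Z^\sigma,\varepsilon)=\mathcal Y_f(Z,p\varepsilon).\label{eq:dwork}
\end{align}
Write $\cU_Zk^i\equiv\sum_{l=0}^2\gamma_{il}(Z)k^l$ modulo $\nabla_{Z^\sigma}$. The $\gamma_{il}$ lie in the $p$-adic completion of $\Z_p[Z,1/(1-Z)]$, and $(\gamma_{il}(z))$ is the matrix of $\cU$.

\smallskip\noindent{\it Comparison with Frobenius.} Let $\mathcal S$ be the $p$-adic completion of $\Z_p[\lambda,1/(\lambda(1-\lambda)(1-2\lambda))]$. The map $\lambda\mapsto Z$ is \'etale there, so $\sigma$ extends uniquely to a Frobenius lift on $\mathcal S$. Let $\varphi$ be the corresponding $\sigma$-linear Frobenius on $H^1_{\rm dR}(\mathcal E/\mathcal S)$.

On the Tate curve, $w_{\rm can}=\mathbf e_0+(\log Q)\mathbf e_1$, where $\mathbf e_0,\mathbf e_1$ are horizontal, have cup product $1$, and satisfy $\varphi\mathbf e_0=p\mathbf e_0$ and $\varphi\mathbf e_1=\mathbf e_1$ \cite[A1.3, A2.2]{Katz}. In the symmetric square, identify $\mathbf e_0^2$, $2\mathbf e_0\mathbf e_1$, $2\mathbf e_1^2$ with $1,\varepsilon,\varepsilon^2$. The Gauss--Manin derivative $\vartheta^i(w^2)$ becomes $\mathcal Y_{k^i}$, and $\varphi$ sends $\mathcal Y(Z,\varepsilon)$ to $p^2\mathcal Y(Z^\sigma,\varepsilon/p)$. So \eqref{eq:dwork} says that
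\begin{align}
\sum_l\gamma_{il}(Z)\,\varphi\big(\vartheta^l(w^2)\big)=p^2\vartheta^i(w^2).\label{eq:frob}
\end{align}
This holds over $\mathcal S$, because expansion at $\lambda=0$ is injective on $\mathcal S$.

We specialize \eqref{eq:frob} at $\lambda_0$, viewed as a Witt vector over $\overline{\mathbb F}_p$. The specialization commutes with Frobenius, since $\sigma$ fixes the point $Z=z$. The map $\cl{k^i}\mapsto\vartheta^i(w^2)$ identifies $H$, after extension of scalars, with ${\rm Sym}^2H^1_{\rm dR}(\mathcal E_{\lambda_0})$, and $\varphi\,\cU=p^2$ on $H\otimes\Q_p$. The determinant of $\varphi$ has valuation $1$ on $H^1$, hence $3$ on the symmetric square. So $v(\det\cU)=3$.

\smallskip\noindent{\it The class $\cl\omega$.} The endomorphism $\sqrt D$ has eigenvectors $w,w'$ in $H^1_{\rm dR}(\mathcal E_{\lambda_0})$, with eigenvalues $\sqrt D,-\sqrt D$ and cup product $1$. By the Wronskian formula,
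\begin{align*}
\cl\omega=c\,w^2+\frac{2b}{1-2\lambda_0}ww'
\end{align*}
with $c$ algebraic. Let $\Omega=2\pi iF(\lambda_0)$ and $\Omega'$ be the periods of $w$ and $w'$ over the same cycle. The sum \eqref{eq:series} is $(2\pi i)^{-2}(c\,\Omega^2+2b\,\Omega\Omega'/(1-2\lambda_0))$. Legendre's relation shows that $\Omega\Omega'/\pi$ is algebraic, while $\Omega$ and $\pi$ are algebraically independent by Chudnovsky's theorem \cite{Chudnovsky}. Hence $c=0$, and so $b\neq0$.

The semilinear map $\varphi$ commutes with the endomorphism $\sqrt D$ and multiplies the cup product by $p$. It preserves the lines of $w$ and $w'$ if $p$ splits, and exchanges them if $p$ is inert. Therefore $\varphi(ww')=\big(\frac Dp\big)p\,ww'$. Since $(1-2\lambda_0)^2=1-z$, we get $\varphi\cl\omega=\chi(p)p\cl\omega$. In the inert case $\varphi$ exchanges the lines of $\cl1=w^2$ and $w'^2$, which gives the last assertion.
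\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unique}}
We keep the notation of Section 3. By \eqref{eq:join}, the functions $\cU^{-r}\cC^{(r)}(P)$ glue to an analytic function $\cM(P)$ on $\D$. Call an analytic function $\mathbf f:\D\to H\otimes\mathbb C_p$ {\it admissible} if, for every $r$:
\begin{itemize}
\item[(i)] the expansion of $\cU^r\mathbf f$ at each root of unity $\xi\in\D$ of order $n_0p^r$ lies in $\cL_\xi$;
\item[(ii)] the coordinates of $\cU^r\mathbf f$ in the basis $\cl E,\cl{kE},\cl{k^2E}$ over $\D_r$ satisfy $v_r\geqslant0$, $v_r\geqslant\theta$ and $v_r\geqslant2\theta$, respectively.
\end{itemize}
By Lemma \ref{lem:analytic}, this basis differs from $\cl1,\cl k,\cl{k^2}$ by terms with $v_r\geqslant\theta$. Since $Y\in\mathcal A$, every $\cM(P)$ is admissible. Put $\mathbf w=\chi(n_0)n_0(\log q)\cl\omega$. Lemma \ref{lem:CM} gives
\begin{align*}
\cU^r\mathbf w=\chi(n)\log(q^n)\cl\omega.
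\end{align*}
The coordinates of this vector have valuations at least $1$, $1$ and $1+\theta$, so $\mathbf w$ is admissible too.

\begin{lem}\label{lem:local}
Let $P_i=(x-1)^i\Psi_{n_0}(x)^3$ for $i=0,1,2$. The $\cM(P_i)$ form a $\Lambda$-basis of the admissible functions, and the $\cC_\xi(P_i)$ form a basis of $\cL_\xi$ for every root of unity $\xi\in\D$. In particular, a single $\Lambda$-linear combination of the $P_i$ satisfies \eqref{eq:goal} for all $\xi\in\D$.
\end{lem}
\pf Let $\Delta$ be the determinant of three admissible functions. By (i), $\Delta/(\log q)^3$ is analytic on $\D$. By (ii) and $v(\det\cU)=3$, we have $v_r(\Delta)\geqslant3\theta-3r$. Also $v_r(\log q)=1-r$ by \eqref{eq:vr}. Hence
\begin{align*}
v_r\big(\Delta/(\log q)^3\big)\geqslant3\theta-3\geqslant-\frac34\qquad\text{for all $r$}.
\end{align*}
Letting $r\to\infty$, we see that every Taylor coefficient of the quotient has valuation at least $-\frac34$. These valuations are integers, because $\Q_p(\zeta)$ is unramified. So
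\begin{align}
\Delta\in(\log q)^3\Lambda.\label{eq:det}
\end{align}

At $\xi=\zeta$, the series $Y$ attached to $P_i$ is $n_0^3(n_0hk)^i$ plus terms of higher total degree in $h,hk$. Modulo $h$, the matrix of the $\cC_\zeta(P_i)$ in the defining basis of $\cL_\zeta$ is thus triangular, with determinant $n_0^{12}$. Hence the determinant of the $\cM(P_i)$ is $(\log q)^3$ times a unit of $\Lambda$. It has order exactly $3$ at every $\xi$, so the $\cC_\xi(P_i)$ form a basis of $\cL_\xi$. By Cramer's rule and \eqref{eq:det}, every admissible function is a $\Lambda$-linear combination of the $\cM(P_i)$. This applies in particular to $\mathbf w$.
\qed

\noindent{\it Proof of Theorem \ref{thm:main}.} For $n$ coprime to $N$, let $\cL_n$ be the module $\cL_\xi$ over $K=\Q[q]/(\Phi_n)$, with $\xi$ the class of $q$. For a product $f$ of such polynomials $\Phi_n$, put $V_f=\bigoplus_n\cL_n/f\cL_n$. This is a finite-dimensional $\Q$-vector space. Let $L_f\subset V_f$ be the image of $\Z[1/N][q^{\pm1}][x]$ under the maps $\cC_\xi$, and let $y_f\in V_f$ be given by the right-hand sides of \eqref{eq:goal}. By Lemma \ref{lem:degree}, the polynomials of degree less than $d_0$ map onto $L_f$, so $L_f$ is finitely generated over $\Z[1/N]$.

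Let $p\nmid N$. Then $\Z_p[q]/(f)$ is the product of the rings $\Lambda/(f)$, with one $\zeta$ from each conjugacy class over $\Q_p$. By Lemma \ref{lem:local}, the polynomials $P_i$ give identifications
\begin{align*}
V_f\otimes\Q_p=\bigoplus_\zeta\big(\Lambda[1/p]/(f)\big)^3,\qquad L_f\otimes\Z_p=\bigoplus_\zeta\big(\Lambda/(f)\big)^3,
\end{align*}
and $y_f\in L_f\otimes\Z_p$. As this holds for every $p\nmid N$, we conclude that $y_f\in L_f$. For the same reason, if $f\mid f'$, the kernel of $L_{f'}\to L_f$ is $fL_{f'}$.

Thus a preimage of $y_f$ of degree less than $d_0$ can be corrected by a multiple of $f$ to give such a preimage of $y_{f'}$. Passing to the limit along a cofinal sequence of $f$, we obtain $\widetilde P\in\cH_N[x]$ satisfying \eqref{eq:goal} for every $\xi$ of order coprime to $N$.

Put $P=q^{1/2}\widetilde P/(q-1)$. Lemma \ref{lem:congruence} at $\xi=1$ gives $\widetilde P(q^k)=h\omega+O(h^2)$. So $P(q^k)$ lies in $\cH_N$ and equals $a+bk$ at $q=1$. At a root of order $n>1$ we have
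\begin{align*}
q^{1/2}nh=q^{\frac{1-n}2}(q^n-1)+O(h^3),\qquad n^2h=n(q^n-1)+O(h^2),
\end{align*}
so the same lemma gives \eqref{eq:main} modulo $\Phi_n(q)^3$. Applied to roots of order $d\mid n$, $d>1$, it shows that the sum is divisible by $\Phi_d(q)$. Since $\Z[1/N][q]/([n]\Phi_n(q)^2)$ is torsion-free, \eqref{eq:main} follows. Finally, \eqref{eq:infinite} follows from \eqref{eq:goal} on letting $M\to\infty$ in \eqref{eq:telescope}.
\qed

Corollary \ref{cor:examples} is the case $M=1$ for the two displayed models. Both have $\kappa=0$, and $D$ is $-232$ and $-163$, respectively.

\begin{lem}\label{lem:rigid}
Let $p\nmid N$ be inert in $\Q(\sqrt D)$, let $\zeta=1$, and let $P\in\Z_p[[q-1,x-1]]$. Suppose that $\sum_{k<n}P(q^k)T_k\equiv0\pmod{\Phi_n(q)}$ for all $n=p^r>1$. Then
\begin{align*}
\cM(P)=c(q)\frac{\log q}{q-1}\cl\omega\qquad\text{with $c\in\Lambda[1/p]$}.
\end{align*}
\end{lem}
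\pf Let $\xi$ have order $p^r>1$. The hypothesis says that $Y$ vanishes at $h=0$. So $\cC_\xi(P)$ is $h$ times a combination of $\cl1$ and $\cl\omega$, up to $O(h^2)$. In particular, $\mathbf g=(q-1)\cM(P)/\log q$ is analytic on $\D$. By Lemma \ref{lem:CM}, all integer powers of $\cU/p$ are uniformly bounded. Hence $v_r(\cM(P))\geqslant-r-O(1)$, and $\mathbf g$ is bounded; that is, its coordinates lie in $\Lambda[1/p]$.

Again by Lemma \ref{lem:CM}, $\mathbf g(\xi)$ lies in the span of $\cl1,\cl\omega$ for even $r$, and in the span of $\nu,\cl\omega$ for odd $r$. A nonzero element of $\Lambda[1/p]$ has only finitely many zeros. So the coordinates of $\mathbf g$ along $\cl1$ and $\nu$ vanish.
\qed

\noindent{\it Proof of Theorem \ref{thm:unique}.} Take $\zeta=1$. There are unique $c_0,c_1,c_2\in\Q[[q-1]]$ such that $\sum c_i(x-1)^i$ satisfies \eqref{eq:goal} at $\xi=1$, and they can be computed order by order. By Lemma \ref{lem:local} they lie in $\Z_p[[q-1]]$ for every $p\nmid N$, and \eqref{eq:goal} holds at all roots of $p$-power order. Lemma \ref{lem:congruence} shows that $c_0(1)=0$ and, as above, that
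\begin{align*}
A=\frac{q^{1/2}c_0}{q-1},\qquad B=q^{1/2}c_1,\qquad C=q^{1/2}(q-1)c_2
\end{align*}
have the required properties.

For uniqueness, let $P(q^k)$ be $(q-1)^2$ times the difference of two solutions, and apply Lemma \ref{lem:rigid} at an inert prime. At a root $\xi$ of order $n=p^r>1$, the proof of Lemma \ref{lem:congruence} shows that the coefficient of $h$ in $\sum_{k<Mn}P(q^k)T_k$ is a nonzero multiple of $c(\xi)S_M$. This coefficient vanishes, and $S_1,S_2$ are not both zero. So $c(\xi)=0$ for all such $\xi$. Hence $c=0$, and $P=0$ by Lemma \ref{lem:local}.
\qed

\section{Proof of Theorem \ref{thm:nogo}}
Replace $P$ by $Q_1/Q_2$, which still satisfies \eqref{eq:weak}. Apply Lemma \ref{lem:rigid} at a sufficiently large inert prime, and expand at $q=e^h$. With $E=T_k/t_k$ this gives
\begin{align}
P(q,q^k)E(k)=c(h)\,\omega+\nabla g\label{eq:relation}
\end{align}
in $\Q[k][[h]]$, where $c(h)=\sum c_jh^j\in\Q[[h]]$. We have $c\neq0$, because the left-hand side is $Q_3(q)(\omega+O(h))$.

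We now study \eqref{eq:relation} at the prime $p$ of the theorem. Put $v=v_p$, $\eta=1/(p-1)\leqslant\frac16$ and $L=\log z$, so that $v(L)=2$. We use $(\frac12)_j=\Gamma(j+\frac12)/\Gamma(\frac12)$ for all $j\in\Z$. For $j\geqslant0$ its valuation is at most $2j\eta$, and also at most $j\eta+O(\log(j+2))$.

Let $\psi(x)=\log((e^x-1)/x)=x/2+x^2/24-x^4/2880+O(x^6)$. Its $j$-th coefficient has valuation at least $-j\eta-\lfloor\log_pj\rfloor\geqslant-2j\eta$. Define $V(u)$ by $V(0)=0$ and
\begin{align*}
V'(u)=L+\alpha u+\sum_ie_i\psi(m_iu)=L+\kappa u+\frac{\tau}{24}u^2+O(u^4).
\end{align*}
We shall prove that {\it every zero of $V(u)/u$ in the disc $v(u)\geqslant1$ has even order}.

We have
\begin{align}
\log E(k)=\sum_{l<k}\Big((\alpha l+\beta)h+\sum_ie_i\psi\big((d_i+m_il)h\big)\Big).\label{eq:logE}
\end{align}
The coefficient of $h^j$ here is a polynomial of degree at most $j+1$ and valuation at least $-3j\eta$. So the coefficient of $h^j$ in $PE$ has degree at most $2j$ and valuation at least $-4j\eta$.

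\medskip\noindent{\it Step 1: a bound for $c(h)$.} Let $\nabla_1$ be $\nabla$ with $z=1$, so that $\nabla_1k^j=(j+\frac32)k^{j+2}+\cdots$. Let ${\rm pr}$ be the projection of $\Q_p[k]$ onto the span of $1,k$ along the image of $\nabla_1$. Then $v({\rm pr}\,k^j)\geqslant-v((\frac12)_j)\geqslant-2j\eta$. Hence ${\rm pr}$ extends by continuity to the series $e^{Lk}f(k)$ with $f$ a polynomial. It kills $e^{Lk}\nabla g=\nabla_1(e^{Lk}g)$, while ${\rm pr}(e^{Lk}\omega)\equiv\omega\not\equiv0\pmod p$. Applying this to \eqref{eq:relation} gives
\begin{align}
v(c_j)\geqslant-8j\eta-O(1).\label{eq:cj}
\end{align}

\noindent{\it Step 2: a second functional.} Let $k^{-3/2}\gamma(1/k)$, with $\gamma(y)=\sum\gamma_ly^l$, be Stirling's series for $\prod_\rho\Gamma(k+\rho)/\Gamma(k+1)$. In terms of Bernoulli polynomials,
\begin{align*}
\log\gamma(y)=-\sum_{l\geqslant1}\frac{(-y)^l}l\sum_\rho\frac{B_{l+1}(\rho)-B_{l+1}(1)}{l+1}.
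\end{align*}
The inner quotients interpolate sums of powers, so they lie in $\Z_p$. Thus $l!\gamma_l\in\Z_p$ and $v(\gamma_l)\geqslant-l\eta$.

For a series $f=\sum_{j\leqslant j_0}f_jk^j$ converging for $v(k)\leqslant-1$, define
\begin{align*}
I(f)=\sum_jf_j\,(\tfrac12)_{j-1}(-L)^{-j}.
\end{align*}
Up to a constant, this is the termwise value of $\int_0^\infty f(k)k^{-3/2}e^{Lk}dk$. For fixed $j_0$ it is continuous in the Gauss norm at $v(k)=-1$. A check on monomials shows that $I$ kills the image of $\partial=d/dk+L-3/(2k)$.

The operator $\partial$ raises valuations by at least $1$. So $e^\partial$ converges, and $e^\partial f=z(1+1/k)^{-3/2}f(k+1)$ by Taylor's formula. The recurrence of the gamma function gives $(e^\partial-1)(k^3g\gamma)=\gamma\nabla g$. Therefore \eqref{eq:relation} implies, coefficientwise in $h$,
\begin{align}
I(\gamma PE)=c(h)I(\gamma\omega).\label{eq:I}
\end{align}
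Moreover, $I(\gamma\omega)\in-b/L+\Z_p$. This is nonzero because $v(b)<v(L)$.

\medskip\noindent{\it Step 3: the Borel transform.} For $f\in\Q_p((u))$ put
\begin{align*}
J(u^{-3/2}f)=I\big(f(hk)e^{V(hk)/h-Lk}\big)\in\Q_p((h)).
\end{align*}
This is a normalization of the formal Laplace integral $\int_0u^{-3/2}f\,e^{V(u)/h}du$. The map $J$ is injective, since $J(u^{j-3/2})$ has order exactly $j$. Let $\mathcal TF=-V'\int F$, with termwise integration, and put $V_1=V/L$. Then
\begin{align}
hJ(F)=J(\mathcal TF),\qquad J\big(V_1'V_1^{-3/2}(-V)^j\big)=(\tfrac12)_{j-1}h^j.\label{eq:laplace}
\end{align}
These are integration by parts and a change of variable. Coefficientwise they are polynomial identities over $\Q$ in $L^{\pm1}$ and the other Taylor coefficients involved. It is therefore enough to check them for real polynomials $V$ with $L<0$. There they follow from Watson's lemma, with analytic continuation in the exponent at $u=0$.

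Put $u=hk$ and $y=1/k=h/u$. The terms $h^jk^{j+1}$ in \eqref{eq:logE} add up to $V(u)/h-Lk$, and each remaining term is of the form $u^jy^l$ with $l\geqslant0$. Thus
\begin{align*}
\gamma PE=e^{V(u)/h-Lk}\sum_{i,l\geqslant0}f_{il}u^iy^l,\qquad v(f_{il})\geqslant-4i\eta-l\eta.
\end{align*}
Consider the series
\begin{align*}
F=\sum_{i,l\geqslant0}f_{il}\,\mathcal T^l(u^{i-l-3/2}).
\end{align*}
We claim that $u^{3/2}F$ is a power series converging for $v(u)\geqslant1$. Write $V'=\sum V'_ju^j$. A term of $u^{3/2}F$ has the form
\begin{align*}
\pm\frac{f_{il}V'_{j_1}\cdots V'_{j_l}}{x_1\cdots x_l}\,u^m,\qquad m=i+j_1+\cdots+j_l,
\end{align*}
where $x_1<\cdots<x_l$ are half-integers in $[-l-\frac12,m-\frac32]$. The denominator has valuation at most $(l+m)\eta+O(\log(l+m+2))$. Up to this logarithmic error, the valuation of the term for $v(u)\geqslant1$ is at least
\begin{align*}
(1-5\eta)i+\sum_{r=1}^l\big(v(V'_{j_r})+(1-\eta)j_r-2\eta\big)\geqslant\frac{l+m}{12}.
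\end{align*}
Here we used $v(V'_0)=2$, $v(V'_j)\geqslant-2j\eta$ and $\eta\leqslant\frac16$. This proves the claim.

Each coefficient of $J(F)$ depends on finitely many coefficients of $F$. So the first rule in \eqref{eq:laplace} and the continuity of $I$ give $J(F)=I(\gamma PE)$. By \eqref{eq:I}, the second rule, and the injectivity of $J$,
\begin{align*}
F=I(\gamma\omega)\,V_1'V_1^{-3/2}\,\widehat c(V),\qquad\widehat c(t)=\sum_j\frac{c_j(-t)^j}{(\frac12)_{j-1}}\neq0.
\end{align*}
By \eqref{eq:cj} and $10\eta<2$, the series $\widehat c(t)$ converges for $v(t)\geqslant2$. Also $v(V(u))\geqslant2$ on our disc. Hence
\begin{align*}
(u^{3/2}F)^2\,(V_1/u)^3=\big(I(\gamma\omega)\,V_1'\,\widehat c(V)\big)^2
\end{align*}
is an identity between nonzero analytic functions on $v(u)\geqslant1$. So every zero of $V(u)/u$ there has even order.

\medskip\noindent{\it Step 4: conclusion.} Put $u=px$. The coefficient bounds for $\psi$ give
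\begin{align*}
\frac{V(px)}{px}\equiv z-1+\frac{\kappa p}2x+\frac{\tau p^2}{72}x^2\pmod{p^3}.
\end{align*}
If $p\nmid\kappa$, we divide by $p$, and Hensel's lemma produces a simple zero. So $p\mid\kappa$. We may now divide by $p^2$. The resulting polynomial of degree at most $2$ has no simple root over $\overline{\mathbb F}_p$, again by Hensel's lemma. Hence its discriminant $(9\kappa^2-2\tau(z-1))/(36p^2)$ vanishes modulo $p$. This is \eqref{eq:obstruction}.
\qed

\noindent{\it Proof of Corollary \ref{cor:nogo}.} For \eqref{eq:1103} we have $99^4-1=2^4\cdot5^2\cdot7^2\cdot13^2\cdot29$ and $b=2\cdot5\cdot7\cdot13\cdot29$. So Theorem \ref{thm:nogo} applies with $p=7$ and $p=13$. The first model in Corollary \ref{cor:examples} has $\kappa=0$ and $\tau=-2^9\cdot5^2\cdot7^2$, which violates \eqref{eq:obstruction} for $p=13$.

For \eqref{eq:chud} we have $185801=7\cdot11\cdot19\cdot127$ and
\begin{align*}
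53360^3+1=27\cdot163\cdot185801^2,\qquad b=18\cdot163\cdot185801.
\end{align*}
So the theorem applies with $p=7,11,19,127$. The second model has $\tau=-108\cdot53359\cdot231^2$, whatever $\alpha$ and $\beta$ are. Up to the square of a $127$-adic unit, $2\tau(z-1)/127^2$ equals $2\cdot163\cdot53359\cdot53360\equiv-72\pmod{127}$. This is a quadratic non-residue, so \eqref{eq:obstruction} fails for every $\kappa$.
\qed

\section{Concluding remarks and open problems}
Theorem \ref{thm:nogo} does not exclude every $q$-model of \eqref{eq:1103} or \eqref{eq:chud}. Its proof gives more than \eqref{eq:obstruction}, since the zeros of $V(u)/u$ must be exactly multiple, and not merely so modulo $p$. The function $V$ is essentially a sum of $p$-adic dilogarithms, so this asks for a dilogarithm relation at an algebraic solution of $R(x)|_{q=1}=1$. We expect, but have not proved, that no model meets all these conditions.

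\begin{conj}
No $q$-model of \eqref{eq:1103} or \eqref{eq:chud} admits a polynomial $P\in\Q(q)[x]$ satisfying the hypotheses of Theorem \ref{thm:nogo}.
\end{conj}

The coefficients in Theorem \ref{thm:unique} are computable to any order, but we have no closed form for them. It would be interesting to know whether they are given by $q$-hypergeometric sums that terminate at roots of unity. Two extensions of Theorem \ref{thm:main} also remain open: to irrational singular values $z$, where a substitute for the $q$-model is needed, and to the supercongruences attached to series for $1/\pi^2$.

\end{document}
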